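# Affine Symmetries and Bilinear Equations for Circular-Quiver Chern-Simons Matrix Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moriyama and Nosaka proposed cascade relations for the grand partition function of the four-node $(2,2)$ model. They showed that, if these relations hold and the 40 bilinear equations of $q\mathrm P_{\rm VI}$ hold in the fundamental domain, then the equations hold for all relative ranks. We prove both assumptions, for every level and to all orders in the fugacity. They follow from results for all $\mathcal N=3$ circular quivers built from $(1,k_a)$5-branes, with arbitrary ranks. For these theories we define the divergent matrix models by analytic continuation and show that they have a finite massless limit. We then derive their cascade relations, an exact expression as a finite sum, and a family of bilinear equations.

## 1 Introduction

A duality that can be repeated indefinitely ties infinitely many gauge theories together. The ABJM theory [2] and its circular-quiver relatives are examples. They describe D3-branes on a circle with transverse 5-branes, and carrying a 5-brane around the circle by Hanany-Witten transitions [3] translates the relative ranks. These duality cascades end in a fundamental domain which tiles the space of relative ranks [4]. For the ABJM matrix model [5], their action was derived by Honda and Kubo [6].

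The same translations appear in $q$-Painlevé equations. The grand partition function of the ABJM theory was found to obey $q\mathrm P_{{\rm III}_3}$ [7], and that of the $(2,2)$ model to obey 40 bilinear equations of $q\mathrm P_{\rm VI}$ [8, 9]. The latter were inferred from exact values at low orders in the fugacity. Some of them were proved at first order on one face of the fundamental domain [8].

Moriyama and Nosaka [1] connected the two subjects by proposing cascade relations for the $(2,2)$ model and showing that they preserve the 40 equations. Their conclusion is conditional in two ways. The equations are assumed inside the fundamental domain, and the cascade relations are derived only formally, because the matrix model diverges for "bad" ranks.

Later work has added examples and methods. He and Nosaka [10] conjectured bilinear equations and a combinatorial formula for the $N_{\rm f}$ matrix model. Sums over vacua were proposed for $\mathcal N=4$ theories in [11], and Chern-Simons quivers were studied in [12]. Bad quivers have been treated as distributions by dualization [13]. To our knowledge, no proof of the two assumptions of [1] has been published.

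In this paper we consider any circular quiver of $(1,k_a)$5-branes, with integers $k_a$ not all equal and with arbitrary ranks. Our main claims are the following.

- **(A)** The matrix model has an analytic regularization which does not depend on the order of integration. For generic FI parameters it is finite at vanishing masses.
- **(B)** It obeys the exchange relation (3.1), and hence the cascade relations (3.7).
- **(C)** For generic masses it equals the finite sum (4.4).
- **(D)** Its grand partition function obeys the bilinear equations (5.1) for all relative ranks.

For the $(2,2)$ model, (B) gives the cascade relations of [1] and (D) gives all 40 equations of [9], with exactly the proposed coefficients.

Several ingredients are known. The one-node identity behind (B) appears in [6, 14] for 5-branes of different kinds and in [15, 1] for those of the same kind. We rederive it within our regularization, using the complement of a set of roots as in the matching of Bethe vacua [16]. The contour shift (2.7) is the classical one for Mordell integrals (see [17, 10]), and the determinant expansion in section 4 is that of the open string formalism [18]. The residue argument in section 5 is the standard route to Hirota equations, and linear-quiver matrix models are known to be multi-component KP tau functions [19].

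Section 2 defines the models, and section 3 proves (B) for generic masses. Section 4 proves (C) and the finiteness in (A). Section 5 proves (D), and section 6 turns to the $(2,2)$ model. The properties of the regularization are proved in the appendix.

## 2 Matrix models for arbitrary ranks

### 2.1 Brane configurations

We place $n\ge2$ five-branes on the circle. Brane $a$ has charge $(1,k_a)$ and FI parameter $z_a$. Node $a$ consists of the $N_a$ D3-branes between branes $a$ and $a+1$. With $\Delta(x)=\prod_{i<j}2\sinh\frac{x_i-x_j}2$, we set

$$
E_a(x)=e^{\frac{ik_a}{4\pi}x^2-z_ax},\qquad F_a=\frac{E_{a+1}}{E_a},\qquad C(x|x')=\frac{\Delta(x)\Delta(x')}{\prod_{i,j}2\cosh\frac{x_i-x'_j}2}. \tag{2.1}
$$

Two masses $m,\xi$ enter through the rule that extends the labels to all $a\in\mathbb Z$,

$$
E_{a+n}(x)=e^{-\xi x}E_a(x-m),\qquad \lambda^{(a+n)}_i=\lambda^{(a)}_i+m . \tag{2.2}
$$

The partition function without extra phases is

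$$
W(N_1,\dots,N_n)=\int\prod_{a=1}^n\frac{d^{N_a}\lambda^{(a)}}{N_a!\,(2\pi)^{N_a}}\;C(\lambda^{(a-1)}|\lambda^{(a)})\prod_{i}F_a(\lambda_i^{(a)}), \tag{2.3}
$$

and $W=0$ if some rank is negative. At $m=\xi=0$ this is built from the blocks of [1]. We write

$$
L_a=N_a-N_{a-1},\qquad D_a=\sum_{c=1}^n|k_c-k_a|,\qquad \Xi^W(L,z;\kappa)=\sum_{N\ge0}\kappa^N\,W\big|_{N_n=N}. \tag{2.4}
$$

Identities for grand partition functions are understood coefficient by coefficient in $\kappa$.

### 2.2 Regularization

The integrand of (2.3) is a finite sum of terms of the form

$$
\frac{p(x)\exp\sum_j\big(\frac{iK_j}{4\pi}x_j^2+\zeta_jx_j\big)}{\prod(e^{x_i}-c)\prod(e^{x_i}-c'e^{x_j})},\qquad K_j\in\mathbb Z, \tag{2.5}
$$

with $p$ a polynomial. We integrate such a sum $f$ along horizontal contours at small generic heights, on which it grows at most exponentially. Therefore

$$
\Phi_R(\alpha)=\int d^dx\,f(x)\prod_j\frac{e^{\alpha_jx_j}}{(1+e^{x_j})^R}
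$$

converges when all $\operatorname{Re}\alpha_j$ and $R-\operatorname{Re}\alpha_j$ are large. If $T_j$ shifts $\alpha_j$ by one, then $1+T_j$ removes one damping factor. We thus define, by analytic continuation in $\alpha$,

$$
\int d^dx\,f:=\prod_j(1+T_j)^R\,\Phi_R(\alpha)\Big|_{\alpha=0}. \tag{2.6}
$$

The appendix proves three properties.

**(R1)** $\Phi_R$ is meromorphic. Each pole lies on a hyperplane $\sum_{j\in J}(\zeta_j+\alpha_j)=\text{const}$, where $J$ is a set of variables connected through the denominators and $\sum_{j\in J}K_j=0$. For (2.3) the constants belong to $\frac12\mathbb Z+\frac{im}{2\pi}\mathbb Z$, and there are no further singularities for $m$ near the real axis.

**(R2)** The integral (2.6) is linear and independent of $R$. It equals the ordinary integral if $f$ decays exponentially. It can be computed one variable at a time, in any order.

**(R3)** Suppose that $f(x+2\pi i)=\mu(x)f(x)$ with a multiplier $\mu(x)=\text{const}\cdot e^{-Kx}\not\equiv1$. Then

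$$
\int\frac{dx}{2\pi}f(x)=i\sum\operatorname{Res}\frac{f(x)}{1-\mu(x)}, \tag{2.7}
$$

summed over the strip of height $2\pi$ above the contour.

For $K\ne0$, (2.7) is the usual Fresnel integral. For $K=0$ it is the residue prescription of [1]. Thus (2.6) combines the rules used in practice into one definition.

If $J$ contains $j_a$ eigenvalues of node $a$, then $\sum_J\zeta_j$ contains $\sum_aj_a(z_a-z_{a+1})$, where $z_{n+1}=z_1+\xi+\frac{ik_1m}{2\pi}$. This is a non-constant function of $(z,\xi)$. Hence $W$ is defined for generic parameters and all ranks.

The massless point lies on many of the hyperplanes in (R1). The precise content of (A) is that $W$ is nevertheless holomorphic at $m=\xi=0$, provided that

$$
2(z_a-z_b)\notin\mathbb Z\quad\text{whenever}\quad k_a=k_b,\quad 1\le a<b\le n. \tag{2.8}
$$

We prove this in section 4.3. Every identity derived for generic masses whose coefficients are regular at $m=\xi=0$ then holds in the massless theory.

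## 3 Cascade relations for circular quivers

### 3.1 Exchange of adjacent 5-branes

Write $F_a(u)=F(u)=\exp(\frac{iK}{4\pi}u^2+\zeta u+c)$, where $K=k_{a+1}-k_a$. In the massless theory $\zeta=z_a-z_{a+1}$ and $c=0$. Let $\widetilde W$ be the model with $E_a$ and $E_{a+1}$ exchanged, and with $N=N_a$ replaced by $\widetilde N=N_{a-1}+N_{a+1}+|K|-N$. We claim that

$$
W=\gamma\,\widetilde W, \tag{3.1}
$$

$$
\gamma=\begin{cases}e^{|K|c}\exp\Big[\pm\pi i\Big(\zeta^2-\frac{K^2+2}{12}+\frac{|K|(N+\widetilde N)}4+\frac{(N-\widetilde N)^2}4\Big)\Big],&\pm K>0,\\[4pt]
\big(e^{-\pi i\zeta}-(-1)^{N+\widetilde N}e^{\pi i\zeta}\big)^{\widetilde N-N},&K=0.\end{cases} \tag{3.2}
$$

By (R2) we may integrate over node $a$ first. Let $x_1,\dots,x_\ell$ be the eigenvalues of the two neighbouring nodes, and put

$$
I_N[F]=\frac1{N!}\int\frac{d^Nu}{(2\pi)^N}\,\Delta(u)^2\prod_i\frac{F(u_i)}{\prod_j2\cosh\frac{u_i-x_j}2}.
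$$

The exchange replaces $F$ by $1/F$ and multiplies the weights of both neighbours by $F$. So we must show that

$$
I_N[F]=\gamma\prod_jF(x_j)\;I_{\widetilde N}[1/F]. \tag{3.3}
$$

It suffices to take $K\ge0$, since the case $K<0$ is the inverse relation.

Each $u_i$ has the multiplier $\mu(u)=(-1)^{\ell+K}e^{2\pi i\zeta-Ku}$. The poles in (2.7) form a set $P$ of $\ell+K=N+\widetilde N$ points. These are the points $x_j+\pi i$ and, for $K>0$, the zeros of $1-\mu$. The latter matter only modulo $2\pi i$, and we take them to be

$$
\bar u+\frac{2\pi i}K\Big(r-\frac{K+1}2\Big),\quad r=1,\dots,K,\qquad K\bar u=2\pi i\zeta+\pi i(\ell+1).
$$

Let $D(u)=\prod_{p\in P}2\sinh\frac{u-p}2$. Then $(1-\mu)\prod_j2\cosh\frac{u-x_j}2=hD$, where $h=i^\ell e^{-K(u-\bar u)/2}$ for $K>0$ and $h=i^\ell(1-\mu)$ for $K=0$. Rule (2.7) gives

$$
I_N[F]=\sum_{S\subset P,\ |S|=N}\Delta(S)^2\prod_{p\in S}\frac{\rho_p}{D'(p)},\qquad \rho_p=\frac{iF(p)}{h(p)}. \tag{3.4}
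$$

In particular $I_N[F]=0$ when $\widetilde N<0$.

For $1/F$ the multiplier is $1/\mu$. Hence (3.4) holds with $\rho_p$ replaced by $\eta/\rho_p$, where $\eta=\mu/h^2$ is a constant. Since $D'(p)=\prod_{p'\ne p}2\sinh\frac{p-p'}2$, the quantity $\Delta(S)^2/\prod_{p\in S}D'(p)$ changes only by $(-1)^{|P|(|P|-1)/2}$ when $S$ is replaced by its complement. Therefore

$$
I_N[F]=(-1)^{|P|(|P|-1)/2}\,\eta^{-\widetilde N}\prod_{p\in P}\rho_p\;I_{\widetilde N}[1/F]. \tag{3.5}
$$

For $K=0$ we have $\eta=e^{2\pi i\zeta}/(1-\mu)^2$ and $\rho_{x_j+\pi i}=i^{1-\ell}e^{\pi i\zeta}F(x_j)/(1-\mu)$, which gives (3.3). For $K>0$ we have $\eta=(-1)^{|P|+1}$ and

$$
\rho_{x_j+\pi i}=i^{1-\ell}e^{\pi i(\frac K4-\frac{\ell+1}2)}F(x_j),\qquad
\prod_{\text{zeros}}\rho_p=i^{K(1-\ell)}e^{Kc}\,e^{\pi i(\zeta^2-\frac{(\ell+1)^2}4-\frac{K^2-1}{12})}.
$$

The resulting power of $e^{\pi i}$ in (3.5) differs from that in (3.2) by an even integer. This proves (3.1).

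### 3.2 Translations

We now carry brane 1 to the right through the branes $c=2,\dots,n$. The exchange with brane $c$ replaces $N_{c-1}$ by

$$
N'_c=N_c-L_1+\sum_{b=1}^c|k_b-k_1|. \tag{3.6}
$$

At the end the cyclic order is restored, and the ranks are $N'_1,\dots,N'_n$. In the massless theory the total factor is the product over $c$ of (3.2) at $(K,\zeta,N,\widetilde N)=(k_c-k_1,\,z_1-z_c,\,N_{c-1},\,N'_c)$. It has the form $\gamma_0\,\omega^{N_n}$, where $\omega=\exp\frac{\pi i}2\sum_c(k_c-k_1)$ and $\gamma_0$ depends on the ranks only through $L$. Hence

$$
\Xi^W(L',z;\kappa)=\gamma_0^{-1}\,\kappa^{D_1-L_1}\,\Xi^W(L,z;\kappa/\omega). \tag{3.7}
$$

Carrying the other branes around the circle gives the other translations in the same way.

## 4 Exact expressions of partition functions

### 4.1 Sum over D3-brane segments

Let $g(x,x')=1/(2\cosh\frac{x-x'}2)$ and $L=|x'|-|x|$, and let $\delta=0$ or $\frac12$ for even or odd $L$. The Cauchy-Vandermonde formula [18], after row or column operations, reads

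$$
C(x|x')=\pm\prod_ie^{\delta x_i}\prod_je^{-\delta x'_j}\;\det\mathcal C(x|x'). \tag{4.1}
$$

Here $\mathcal C$ is the matrix $g(x_i,x'_j)$, completed by rows $e^{\varrho x'_j}$ if $L>0$ and by columns $e^{\varrho x_i}$ if $L<0$. The exponents are $\varrho=r-\frac{|L|+1}2+\delta\operatorname{sgn}L$ with $r=1,\dots,|L|$. They lie in $\mathbb Z+\frac12$ and satisfy $|\varrho|\le|L|/2$. The sign depends only on $|x|$ and $|x'|$.

We absorb the prefactors into $\bar E_a=e^{\delta_ax}E_a$ for $1\le a\le n$, extend these by (2.2), and put $\bar F_a=\bar E_{a+1}/\bar E_a$. For $a<b$ define

$$
f_{ab}(y)=\prod_{c=a}^{b-1}\bar F_c(y+\pi ic),\qquad \mu_{ab}(y)=\frac{f_{ab}(y+2\pi i)}{f_{ab}(y)}\propto e^{-(k_b-k_a)y}. \tag{4.2}
$$

A *segment* $s=(a,b,y)$ consists of branes $a<b$ with $k_a\neq k_b$ and one of the $|k_b-k_a|$ solutions of $\mu_{ab}(y)=1$ modulo $2\pi i$. It covers the nodes $a,\dots,b-1$. Its left end is at $y+\pi ia$ on brane $a$, and its right end is at $y+\pi i(b-1)$ on brane $b$. Its weight is

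$$
w_s=\frac{i}{k_b-k_a}\;\frac{f_{ab}(y)}{\prod_{a<c<b}\big(1-\mu_{cb}(y)\big)}. \tag{4.3}
$$

Segments related by (2.2) are identified, and all ends are translated back to the branes $1,\dots,n$.

Let $S$ be a set of segments which covers each node $a$ (modulo $n$) exactly $N_a$ times. On each brane we form $\mathcal C(\text{right ends}\,|\,\text{left ends})$, and we let $\mathcal M_S$ be the direct sum of these matrices. We order it so that the row and the column of each segment have the same index, with the completing rows and columns last in a fixed order. Then, for generic parameters,

$$
W(N_1,\dots,N_n)=\varepsilon\sum_S(-1)^{|S|}\det\mathcal M_S\prod_{s\in S}w_s. \tag{4.4}
$$

The sum is finite, and by (4.1) each term is a product of elementary functions. To fix the sign $\varepsilon$, regard the eigenvalues in (2.3) as a set $S_0$ of segments of length one. The integrand is then $\varepsilon(-1)^{|S_0|}\det\mathcal M_{S_0}\prod\bar F_a$, where $\varepsilon=\pm1$ depends only on the ranks.

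For example, take the ABJM theory with $k=1$, $N_1=N_2=1$ and $z_a=m=\xi=0$. There are two segments, with ends at $\pi i$ and weights $ie^{-\pi i/4}$ and $-ie^{\pi i/4}$. Formula (4.4) gives the known value $W=1/4$.

The number of terms in (4.4) is the coefficient of $\prod_aq_a^{N_a}$ in

$$
\prod_{a=1}^n\prod_{b>a}(1+q_aq_{a+1}\cdots q_{b-1})^{|k_b-k_a|},\qquad q_{a+n}=q_a,
$$

which is a product over the positive real roots of affine $A_{n-1}$. The partition function vanishes when this coefficient does, which is the s-rule on a circle. For the ABJM theory the product is the character of $k$ complex fermions. This supplies one interpretation of the multiplicities asked about in [1].

### 4.2 Chains and cycles

We expand $(-1)^{|S|}\det\mathcal M_S$ in permutations. Each term consists of closed cycles and of open chains running from a completing row to a completing column. Its sign is $(-1)^{\#\text{cycles}}$ times the sign of the pairing of the completing rows and columns, whatever the number of segments. The same expansion applies to $S_0$. In both cases a cycle of winding number $l$ carries the symmetry factor $1/l$ once one of its passages over node $n$ is marked.

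It is therefore enough to show that each chain or cycle integral equals the corresponding sum over paths of segments. We do this for independent generic exponents $\zeta_c$ at the nodes along the chain.

A chain from brane $a$ to brane $b$, with end functions $\varphi,\psi$ of the form $e^{\varrho x}$, is

$$
\int\varphi(x_a)\prod_{c=a}^{b-1}\frac{dx_c}{2\pi}\bar F_c(x_c)\prod_{c=a+1}^{b-1}g(x_{c-1},x_c)\;\psi(x_{b-1}). \tag{4.5}
$$

Put $x_c=y_c+\pi ic$, and regard $\varphi,\psi$ as functions of $y$. The kernel becomes $\hat g(y,y')=i/(2\sinh\frac{y-y'}2)$, and the contour of $y_{c-1}$ lies at height $\pi$ above that of $y_c$. The functions $\hat g,\varphi,\psi$ are antiperiodic under $y\to y+2\pi i$. Define

$$
R_b=\psi,\qquad R_d(y)=\sum_{s=(d,d',y_s),\ d'\le b}\hat g(y,y_s)\,w_s\,R_{d'}(y_s).
$$

We claim that integrating over $y_{c+1},\dots,y_{b-1}$ gives, including the factor $\bar F_c$,

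$$
\Psi_c(y)=\sum_{d=c+1}^b\frac{f_{cd}(y)\,R_d(y)}{\prod_{c<e<d}\big(1-\mu_{ed}(y)\big)}, \tag{4.6}
$$

and that $\Psi_c$ is entire. This is clear for $c=b-1$.

For the inductive step we apply (2.7) to $\hat g(y,y')\Psi_c(y')$, whose term $d$ has multiplier $\mu_{cd}$. Let $G$ be the sum (4.6) with term $d$ divided by $1-\mu_{cd}$. There are three kinds of poles.

1. The pole $y'=y$ contributes $G(y)$.
2. The zeros of $1-\mu_{cd}$, at which its derivative is $k_d-k_c$, contribute $R_c(y)$.
3. The individual terms of (4.6) have poles where $\mu_{dd'}=1$ with $c<d<d'$. Each such pole is simple and occurs only in the terms $d$ and $d'$. It cancels in $\Psi_c$ by assumption. It also cancels in $G$, because $\mu_{cd'}=\mu_{cd}\mu_{dd'}$ equals $\mu_{cd}$ there.

Thus $\Psi_{c-1}=f_{c-1,c}(G+R_c)$, which is of the form (4.6). The residues of $R_c$ are opposite to those of $G$, so $\Psi_{c-1}$ is entire.

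In the last integration $\varphi$ replaces $\hat g$, and only poles of the second kind remain. The chain equals $\sum_{s=(a,d,y_s)}\varphi(y_s)w_sR_d(y_s)$, which is the required sum over paths.

For a cycle of winding number $l$, put $Y_c=e^{y_c}$. Then $Y_0=\Lambda Y_{nl}$ with $\Lambda=(-1)^{nl}e^{-lm}$. We use

$$
\Lambda-1=\sum_{c=1}^{nl}\frac{Y_{c-1}-Y_c}{Y_{nl}},\qquad (Y-Y')\,\hat g(y,y')=ie^{y/2}e^{y'/2}. \tag{4.7}
$$

Inserted in the integrand, this writes $(\Lambda-1)$ times the cycle as a sum of chains, one for a cut at each brane $c$. The factor $1/Y_{nl}$ does not change any $\mu_{ab}$. The chain cut at $c$ is thus a sum over closed paths with a junction at $c$, each weighted by the jump of $Y/Y_{nl}$ there. For a given closed path these jumps add up to $\Lambda-1$. Hence the cycle is the sum over closed paths.

Finally we specialize the exponents to (2.2). A denominator in the path sums vanishes only if $\mu_{ab}=\mu_{bc}=1$ at one point for three distinct branes. If two of them have equal $k$, this fixes their difference in $z$. Otherwise they are distinct modulo $n$, and it imposes a linear relation on $z_1,\dots,z_n$. Neither happens generically, and (4.4) follows.

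### 4.3 Massless limit

Individual terms of (4.4) may diverge at $m=\xi=0$. We now show that their sum does not.

If $L_a\ge D_a$, the move (3.6) for brane $a$ lowers $\sum_cN_c$. If $L_a\le-D_a$, the inverse move does. Under (2.8) all factors $\gamma$ are holomorphic and non-zero at the massless point. After finitely many moves, either a rank is negative and $W=0$, or

$$
|L_a|<D_a\quad\text{for all }a. \tag{4.8}
$$

We may therefore assume (4.8), and show that every chain and cycle is holomorphic.

Regard a chain as a function of independent exponents. By (R1), each possible pole is a hyperplane $H$ on which $\zeta_c+\dots+\zeta_{c'-1}$ is constant, where $k_c=k_{c'}$. By (2.8), $H$ passes through the massless point only if $c'\equiv c$ modulo $n$. A polar set has pure codimension one, so it suffices to prove regularity at a generic point of such an $H$.

We integrate over $y_c$ last. The variables on its right give (4.6), with terms labelled by $d'>c$. By the same induction read backwards, those on its left give terms labelled by $d\le c$. The term $d=c$ is a combination of kernels $\hat g$, or the end function $\varphi$ if $c=a$. Neither computation involves $\zeta_c$, so all these terms are holomorphic at a generic point of $H$.

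The product of the terms $d$ and $d'$ has multiplier $\mu_{dd'}$. This is identically 1 only for $(d,d')=(c,c')$, so only that product can produce a pole. On $H$, the shifts in (4.2) give $f_{cc'}\propto\exp\big[\frac y2\sum_{c<e<c'}(k_e-k_c)\big]$, while $\mu_{ec'}\propto e^{(k_e-k_c)y}$. Every other brane occurs between $c$ and $c'$, and so

$$
\frac{f_{cc'}(y)}{\prod_{c<e<c'}\big(1-\mu_{ec'}(y)\big)}=O\big(e^{-D_c|y|/2}\big). \tag{4.9}
$$

Each of the two remaining factors is either $O(e^{-|y|/2})$ or an end function $e^{\varrho y}$.

- In a chain coming from $\mathcal M_{S_0}$, at most one of them is an end function, because no brane has both completing rows and completing columns. Its exponent obeys $|\varrho|\le|L_c|/2<D_c/2$.
- In a chain coming from (4.7), the end functions are $e^{y/2}$. There may be an extra factor $e^{-y}$, which is always present when both ends occur. In each case the product of these factors is bounded.

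The last integral therefore converges locally uniformly, and $H$ is not a pole.

All chains are thus holomorphic at the massless point. By (4.7), a cycle can then have a pole only on $\Lambda=1$, that is, on the hypersurface $m=0$. This is excluded by (R1), and the proof of (A) is complete.

## 5 Bilinear equations for circular quivers

In the space of $(L,z)$, let $e_a^\pm$ be the vector which raises $L_a$ by 1 and shifts $z_a$ by $\pm\frac12$. We call these $2n$ vectors *legs*. Let

$$
v=\sum_{a=1}^n\sum_{t=\pm}v_a^te_a^t,\qquad v_a^t\in\mathbb Z,\quad v_a^t\le1,\quad\sum_{a,t}v_a^t=2,\qquad V=\sum_av_a^+.
$$

Take $p=(L,z)$ with integers $L_a$ such that $\sum_aL_a=1$, and put $p'=p-v=(L',z')$. We claim that

$$
\sum_{(a,t):\ v_a^t=1}t\,(-1)^{\sum_{c<a}v_c^t}\;\Xi^W\big(p-e_a^t;\,t(-1)^V\kappa\big)\;\Xi^W\big(p'+e_a^t;\,t\kappa\big)=0. \tag{5.1}
$$

When $v$ has three entries $1$ and one entry $-1$, this is a three-term equation of Hirota-Miwa type.

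To prove (5.1), fix a brane $a$ and consider two copies of the matrix model. The first has FI parameters $z$, rank differences $L_c-\delta_{ca}$ and overall rank $N$. The second has $z'$, $L'_c+\delta_{ca}$ and $N'$. Let $A,B$ and $A',B'$ be their eigenvalues to the left and right of brane $a$. Define

$$
\phi(u)=e^{(z_a-z'_a)u}\,\frac{\prod_j2\sinh\frac{u-B_j}2}{\prod_i2\cosh\frac{u-A_i}2}\;\frac{\prod_i2\cosh\frac{u-A'_i}2}{\prod_j2\sinh\frac{u-B'_j}2}.
$$

This function is $2\pi i$-periodic and behaves as $e^{(v_a^\pm-1)|u|}$ for $u\to\pm\infty$. The residue theorem on the cylinder gives

$$
\sum\operatorname{Res}\phi=\phi(+\infty)-\phi(-\infty). \tag{5.2}
$$

We multiply (5.2) by the two integrands and integrate. Let $X_a$ and $X'_a$ be the contributions of the poles $u=B'_j$ and $u=A_i+\pi i$, respectively.

By symmetry we may take the pole to come from the first eigenvalue $x$ of its node. The two kinds of residue turn $C(A|B)\,C(A'|B')$ into

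$$
e^{(z_a-z'_a)x}\,C(A|x,B)\,C(A'|B'\setminus x),\qquad
(-1)^{v_a^+-1}e^{(z_a-z'_a)x}\,C(A\setminus x|B)\,C(x,A'|B').
$$

Now compare $X_a$ with $X'_{a+1}$. In both, one eigenvalue $x$ of node $a$ enters the first copy on brane $a$ and the second copy on brane $a+1$. In both, its weight is $E'_{a+1}(x)/E_a(x)$, where $E'$ is formed with $z'$. The other eigenvalues and the symmetry factors also agree. Therefore

$$
X'_{a+1}=-(-1)^{v_{a+1}^+}X_a. \tag{5.3}
$$

For $a=n$, the left-hand side is $X'_1$ at the overall ranks $(N+1,N'-1)$.

We sum (5.2) over $a$, $N$ and $N'$ with the weight $\kappa^{N+N'}(-1)^{VN+v_1^++\dots+v_a^+}$. By (5.3) all the residues cancel.

The limit $\phi(\pm\infty)$ vanishes unless $v_a^\pm=1$. In that case it shifts $z_a$ by $\mp\frac12$ and $z'_a$ by $\pm\frac12$, which gives the arguments in (5.1). The limit at $-\infty$ also carries the sign

$$
(-1)^{|B|+|B'|}=(-1)^{N+N'+\sum_{c\le a}(v_c^++v_c^-)}.
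$$

This reverses both fugacities and replaces $v^+$ by $v^-$ in the weight. We obtain (5.1) for generic masses, and by section 4.3 also for $m=\xi=0$.

## 6 Affine symmetries for the $(2,2)$ model

### 6.1 Normalization and cascade relations

The $(2,2)$ model has $(k_a)=(0,k,k,0)$ with $k\ge1$, and $m=\xi=0$. In the variables of [1],

$$
(L_a)=(k-M_0-M_3,\ M_0-M_1,\ M_0+M_1,\ M_3-M_0-k),\qquad Z_1=z_3-z_2,\quad Z_3=z_4-z_1 .
$$

We also need $\beta=\frac12(z_2+z_3-z_1-z_4)$. A common translation of all eigenvalues shows that $W$ depends on $\beta$ only through the factor

$$
\exp\Big[-\frac{2\pi i}k\Big(M_0\beta^2+\beta M_1Z_1+\beta(M_3-k)Z_3\Big)\Big].
$$

Hence $Z=e^{\pi i\Theta}W$ is independent of $\beta$, where

$$
\begin{aligned}
\Theta&=M_0N+\frac Uk-2q+\Big(\frac{3k}2-\frac1{3k}\Big)M_0,\\
U&=\tfrac13M_0^3+\tfrac12M_0(M_1^2+M_3^2+Z_1^2+Z_3^2+4\beta^2)+2\beta(M_1Z_1+M_3Z_3),\\
q&=M_0M_3+\beta Z_3+Z_1Z_3+M_1(Z_1+Z_3).
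\end{aligned} \tag{6.1}
$$

At the value $\beta=-\frac12(Z_1+Z_3)$ used in [1], $\pi\Theta$ is their phase $P$. So $\Xi(\boldsymbol x;\kappa)=\sum_N\kappa^NZ$, with $\boldsymbol x=(M_0,M_1,M_3,Z_1,Z_3)$, is the grand partition function of [1, 9]. Its coefficients are meromorphic in $Z_1,Z_3$ for all ranks.

The factors (3.2) coincide with the factors $\Omega_\pm$ and $\Gamma$ of [1], whose products along the four translations are listed in table 2 there. Since (3.1) is now proved, that computation establishes

$$
\begin{aligned}
\Xi_{\boldsymbol M+k(\pm1,1,0)}&=e^{-2\pi ik(Z_1+Z_3)}f_{M_1}(Z_1)\,\kappa^{\pm M_0+M_1+k}\;\Xi_{\boldsymbol M},\\
\Xi_{\boldsymbol M+k(\pm1,0,1)}&=f_{M_3}(Z_3)\,\kappa^{\pm M_0+M_3+k}\;\Xi_{\boldsymbol M},
\end{aligned} \tag{6.2}
$$

where $\boldsymbol M=(M_0,M_1,M_3)$ and $f_M(Z)=(e^{\pi iZ}-(-1)^{2M}e^{-\pi iZ})^{-2M}$.

### 6.2 The 40 bilinear equations

Choose two of the five coordinates, $a$ and $b$, with unit vectors $\boldsymbol e_a,\boldsymbol e_b$. Choose also a vector $\sigma$ of signs on the other three coordinates, with product $+1$. Put $\varphi_\sigma=\pi\,\sigma\cdot\boldsymbol x/(2k)$ and

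$$
A_\pm=\Xi\big(\boldsymbol x+\tfrac{\boldsymbol e_a\pm\boldsymbol e_b}2;\pm\kappa\big)\,\Xi\big(\boldsymbol x-\tfrac{\boldsymbol e_a\pm\boldsymbol e_b}2;\pm\kappa\big),\qquad
B_\sigma=\Xi\big(\boldsymbol x+\tfrac\sigma2;-i\kappa\big)\,\Xi\big(\boldsymbol x-\tfrac\sigma2;i\kappa\big).
$$

For $j\in\{1,3\}$, let $\bar j$ be the other index and $S_j^\pm=2\sin\frac{\pi(M_j\pm Z_j)}k$. If $b$ is one of $M_j,Z_j$, let $\bar b$ be the other. The equations of [9] are

$$
e^{-i\varphi_\sigma}S^{(1)}A_++e^{i\varphi_\sigma}S^{(2)}A_-+S^{(3)}B_\sigma=0, \tag{6.3}
$$

and they fall into three cases.

| case | $(a,b)$ | $(S^{(1)},S^{(2)},S^{(3)})$ | number |
|---|---|---|---|
| I | $a\in\{M_1,Z_1\}$, $b\in\{M_3,Z_3\}$ | $(1,1,1)$ | 16 |
| II | $a=M_0$, $b\in\{M_j,Z_j\}$ | $(1,1,S_{\bar j}^{\sigma_{\bar b}})$ | 16 |
| III | $(M_j,Z_j)$ | $(S_j^+,S_j^-,S_{\bar j}^{\sigma_{M_0}})$ | 8 |

To derive them we first rewrite (5.1) in terms of $\Xi$. With $\chi_1=1$ and $\chi_3=-1$, the eight legs are

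$$
[s,s']_j=\tfrac{\chi_j}4\,\boldsymbol e_{M_0}+\tfrac s2\,\boldsymbol e_{M_j}+\tfrac{s'}2\,\boldsymbol e_{Z_j}+\tfrac{\chi_jss'}4\,\boldsymbol e_\beta,\qquad s,s'=\pm1.
$$

The leg $[s,s']_j$ has $t=ss'$. It belongs to brane $1,2,3,4$ for $(j,s)=(3,-),(1,-),(1,+),(3,+)$, respectively.

We place the midpoint of $p$ and $p'$ at $\boldsymbol x$ and $\beta=0$. The term of (5.1) for a leg $e_a^t$ is then a product of $\Xi$ at $\boldsymbol x+w/2$ and at $\boldsymbol x-w/2$, where $w=v-2e_a^t$. We insert (6.1), drop a common factor and absorb $e^{-\pi iM_0}$ into $\kappa$. The two fugacities become

$$
t(-1)^Ve^{-\pi iw_{M_0}/2}\kappa,\qquad t\,e^{\pi iw_{M_0}/2}\kappa,
$$

and the coefficient becomes $\mathsf c\,e^{-\pi ih/(2k)}$, with

$$
\begin{aligned}
\mathsf c&=t\,(-1)^{\sum_{c<a}v_c^t}\,e^{\pi iq(w)},\\
h&=\tfrac12\partial_w^2U=M_0\big(w_{M_0}^2+\tfrac12w_\perp^2+2w_\beta^2\big)+w_{M_0}\,w_\perp\!\cdot\boldsymbol x+2w_\beta\sum_{j=1,3}\big(M_jw_{Z_j}+Z_jw_{M_j}\big).
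\end{aligned} \tag{6.4}
$$

Here $w_\perp$ is the part of $w$ along $(M_1,M_3,Z_1,Z_3)$. The tables below follow by substitution in (6.4). In each of them we remove a common factor from $\mathsf c$ and a common summand from $h$. The letters $r,s,\tau,\rho$ denote signs, $\chi=\chi_j$, and $\boldsymbol n_j^\tau=\boldsymbol e_{M_j}+\tau\boldsymbol e_{Z_j}$.

**Case I.** Take $v=[s,s]_1+[s,s]'_1+[r,r]_3-[r,r]'_3$, where the primes reverse the signs attached to $a$ and to $b$. Let $y=M_0+s\bar a-r\bar b$.

| leg | $w$ | $\mathsf c$ | $h$ | fugacities |
|---|---|---|---|---|
| $[s,s]_1$ | $-s\boldsymbol e_a+r\boldsymbol e_b-\boldsymbol e_\beta$ | $1$ | $y$ | $\kappa,\ \kappa$ |
| $[s,s]'_1$ | $s\boldsymbol e_a+r\boldsymbol e_b$ | $1$ | $-y$ | $-\kappa,\ -\kappa$ |
| $[r,r]_3$ | $\boldsymbol e_{M_0}+s\boldsymbol e_{\bar a}-r\boldsymbol e_{\bar b}$ | $1$ | $0$ | $-i\kappa,\ i\kappa$ |

For $sr=-1$ this is (6.3), with $\sigma$ equal to the last $w$. For $sr=1$ it is (6.3) with $\sigma=-w$, after $\kappa\to-\kappa$.

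**Case II.** Take $v=\sum_s[s,\tau s]_{\bar j}+[r,r]_j-[r,r]'_j$, where the prime reverses the sign attached to $\bar b$.

| leg | $w$ | $\mathsf c$ | $h$ | fugacities |
|---|---|---|---|---|
| $[s,\tau s]_{\bar j}$ | $-s\boldsymbol n_{\bar j}^\tau+r\boldsymbol e_{\bar b}+\frac\chi2\boldsymbol e_\beta$ | $-i\chi\tau s$ | $-\chi\tau(s\,\boldsymbol n_{\bar j}^\tau\cdot\boldsymbol x+r\bar b)$ | $-\tau\kappa,\ \tau\kappa$ |
| $[r,r]_j$ | $-\chi\boldsymbol e_{M_0}-r\boldsymbol e_b-\frac{\chi\tau}2\boldsymbol e_\beta$ | $1$ | $0$ | $-i\chi\kappa,\ -i\chi\kappa$ |

Put $\sigma_s=s\boldsymbol n^\tau_{\bar j}+\tau\boldsymbol e_{\bar b}$, and write $\varphi_s,B_s$ for $\varphi_{\sigma_s},B_{\sigma_s}$. Taking $r=\pm\chi$ and replacing $\kappa$ by $ir\kappa$, we find

$$
S^{(1)}A_+=-i\sum_ss\,e^{i\varphi_{-s}}B_s,\qquad S^{(2)}A_-=i\sum_ss\,e^{-i\varphi_{-s}}B_s, \tag{6.5}
$$

with $S^{(1)}=S^{(2)}=1$.

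**Case III.** Take $v=\sum_s\big([s,\tau s]_j+[s,\rho s]_{\bar j}-[s,-\rho s]_{\bar j}\big)$.

| leg | $w$ | $\mathsf c$ | $h$ | fugacities |
|---|---|---|---|---|
| $[s,\tau s]_j$ | $-s\boldsymbol n_j^\tau-\chi\rho\,\boldsymbol e_\beta$ | $-s$ | $2\chi\rho\tau s\,\boldsymbol n_j^\tau\cdot\boldsymbol x$ | $\tau\kappa,\ \tau\kappa$ |
| $[s,\rho s]_{\bar j}$ | $\chi\boldsymbol e_{M_0}-s\boldsymbol n_{\bar j}^\rho+\frac{\chi(\tau-\rho)}2\boldsymbol e_\beta$ | $s$ | $-\tau\rho(M_0+\chi s\,\boldsymbol n_{\bar j}^\rho\cdot\boldsymbol x)$ | $-i\chi\rho\kappa,\ i\chi\rho\kappa$ |

The two terms of the first row add up to $i\chi\rho\tau\,S_j^\tau A_\tau$. With $\sigma_s=\rho\,\boldsymbol e_{M_0}+s\boldsymbol n^\rho_{\bar j}$, the choices $\tau=\pm1$ give (6.5) again, now with $S^{(1)}=S_j^+$ and $S^{(2)}=S_j^-$.

In cases II and III we eliminate $B_{-s}$ from (6.5), which leaves

$$
e^{-i\varphi_s}S^{(1)}A_++e^{i\varphi_s}S^{(2)}A_-+2\sin(\varphi_+-\varphi_-)\,B_s=0.
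$$

The last coefficient is $S^\tau_{\bar j}$ in case II and $S^\rho_{\bar j}$ in case III, as required. This proves all 40 equations (6.3) for every $k$, to all orders in $\kappa$, inside and outside the fundamental domain.

## 7 Conclusion

We have removed both assumptions from the main result of [1]. The cascade relations and the bilinear equations follow from the matrix model, and neither is special to the $(2,2)$ model. They hold for every circular quiver of $(1,k_a)$5-branes that are not all parallel, together with the exact expression (4.4).

Several questions remain. We have not identified the normalized grand partition function at general ranks with the spectral determinant of the $D_5$ quantum curve. Nor have we proved its invariance under those Weyl reflections which are not 5-brane exchanges.

Our regularization produces meromorphic functions, so it does not see the delta-function terms of bad theories at special FI parameters [13]. It would be interesting to relate those terms to the poles of (4.4).

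Finally, the terms of (4.4) are labelled by the states of a fermionic Fock space. One may ask whether the affine Lie algebra acting on that space also acts on the terms themselves.

## Appendix A: Properties of the regularized integral

It suffices to treat one term (2.5) with $p=1$, since polynomials arise from derivatives in $\alpha$. The identity $\Phi_R=\prod_j(1+T_j)\Phi_{R+1}$ shows that (2.6) is independent of $R$, which may even be chosen separately for each variable. If $f$ decays exponentially, the same identity can be applied under the integral sign, and (2.6) is the ordinary integral.

To prove (R1), we move the contour of $x_1$ by $2\pi i$ inside the domain of convergence. This gives

$$
\Phi_R-(-1)^{K_1}e^{2\pi i(\zeta_1+\alpha_1)}\,T_1^{-K_1}\Phi_R=2\pi i\sum\int d^{d-1}x\,\operatorname{Res}_{x_1}(\text{integrand}). \tag{A.1}
$$

Each residue either fixes $x_1$ or sets $x_1=x_j+b$ for a constant $b$. In the second case the levels and exponents of the two variables add, and the exponent gains $iK_1b/2\pi$. Since the contours are generic, no new pole lies on them. The right-hand side is thus a sum of convergent integrals of the type (2.5) in $d-1$ variables, and it is meromorphic by induction.

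If $K_1\ne0$ and $R$ is large, (A.1) continues $\Phi_R$ to all $\alpha_1$ without any division. If $K_1=0$, we divide by $1-e^{2\pi i(\zeta_1+\alpha_1)}$. Repeating this for each variable gives the continuation and the stated hyperplanes. For (2.3) the constants $b$ lie in $\pi i\mathbb Z+m\mathbb Z$. The coefficients of the residues are meromorphic in $m$. They cannot produce a pole at a fixed value of $m$, because $\Phi_R$ is holomorphic in $m$ where it converges.

For the last statement of (R2), apply (A.1) to the $x_1$ integral alone. It shows that the continuation in $\alpha_1$ grows at most exponentially in the other variables, locally uniformly in $\alpha_1$ away from its poles. If those variables are damped strongly enough, the continuation can therefore be carried out under their integrals. This is the iterated integral, and the choice of the first variable was arbitrary.

For (R3), let $G$ be a function of one variable of the type (2.5). The difference of its integrals along the two boundaries of the strip is $2\pi i\sum\operatorname{Res}G$. Indeed, this holds for each damped piece in (2.6) and persists under continuation, and the damping factors cancel in the sum of the pieces. Taking $G=f/(1-\mu)$, so that $G(x)-G(x+2\pi i)=f(x)$, gives (2.7).

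For $K\neq0$, rotating the two tails of the contour into the sectors where the Gaussian decays gives an entire continuation of $\Phi_R$. Hence (2.7) is also the Fresnel integral.

## References

[1] S. Moriyama and T. Nosaka, "Affine symmetries for ABJM partition function and its generalization," JHEP 05 (2024) 153, arXiv:2312.04206.

[2] O. Aharony, O. Bergman, D. L. Jafferis and J. Maldacena, arXiv:0806.1218; O. Aharony, O. Bergman and D. L. Jafferis, arXiv:0807.4924.

[3] A. Hanany and E. Witten, arXiv:hep-th/9611230.

[4] T. Furukawa, K. Matsumura, S. Moriyama and T. Nakanishi, "Duality cascades and affine Weyl groups," arXiv:2112.13616; T. Furukawa, S. Moriyama and H. Sasaki, "Duality cascades and parallelotopes," arXiv:2205.08039.

[5] A. Kapustin, B. Willett and I. Yaakov, arXiv:0909.4559.

[6] M. Honda and N. Kubo, "Non-perturbative tests of duality cascades in three dimensional supersymmetric gauge theories," arXiv:2010.15656.

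[7] G. Bonelli, A. Grassi and A. Tanzini, "Quantum curves and $q$-deformed Painlevé equations," arXiv:1710.11603.

[8] G. Bonelli, F. Globlek, N. Kubo, T. Nosaka and A. Tanzini, "M2-branes and $\mathfrak q$-Painlevé equations," arXiv:2202.10654.

[9] S. Moriyama and T. Nosaka, "40 bilinear relations of $q$-Painlevé VI from $\mathcal N=4$ super Chern-Simons theory," arXiv:2305.03978.

[10] B. He and T. Nosaka, "New recursion relations for M2-brane matrix models," arXiv:2509.15801.

[11] D. Gaiotto and T. Okazaki, "Sphere correlation functions and Verma modules," arXiv:1911.11126.

[12] L. Santilli and M. Tierz, "Exact results and Schur expansions in quiver Chern-Simons-matter theories," arXiv:2008.00465; L. Santilli, "Twisted traces and quantization of moduli stacks of 3d $\mathcal N=4$ Chern-Simons-matter theories," arXiv:2604.20959.

[13] S. Giacomelli, C. Hwang, F. Marino, S. Pasquetti and M. Sacchi, arXiv:2309.05326; R. Comi, C. Hwang and F. Marino, "Algorithmic dualization of unitary circular quivers," arXiv:2607.01327.

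[14] N. Kubo and K. Nii, "3d $\mathcal N=3$ generalized Giveon-Kutasov duality," arXiv:2111.13366.

[15] H.-C. Kim, J. Kim, S. Kim and K. Lee, arXiv:1204.3895; I. Yaakov, "Redeeming bad theories," arXiv:1303.2769.

[16] C. Closset, H. Kim and B. Willett, "Supersymmetric partition functions and the three-dimensional A-twist," arXiv:1701.03171.

[17] J. G. Russo, G. A. Silva and M. Tierz, "Supersymmetric $U(N)$ Chern-Simons-matter theory and phase transitions," arXiv:1407.4794.

[18] S. Matsumoto and S. Moriyama, "ABJ fractional brane from ABJM Wilson loop," arXiv:1310.8051.

[19] S. Kharchev, A. Marshakov, A. Mironov, A. Morozov and S. Pakuliak, "Conformal matrix models as an alternative to conventional multi-matrix models," arXiv:hep-th/9208044.
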